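\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb{Z}}
\def\s{\mathfrak{s}}
\def\tf{\mathfrak{t}}
\def\uf{\mathfrak{u}}
\def\HFi{\operatorname{HF}^\infty}
\def\spinc{\textup{spin}$^c$}

\title{PL-genus in homology balls from two Dehn surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hom, Stoffregen and Zhou constructed knots $K_n$ in homology spheres $Y_n$ bounding homology balls, such that a PL surface bounded by $K_n$ in any such ball has genus at least $n-1$. We give a short proof of this theorem by comparing the correction terms of two integer surgeries on $K_n$. No knot Floer complex is computed, and the bound improves to one that is quadratic in $n$.
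\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Coning shows that a knot in $S^3$ always bounds a piecewise-linear (PL) disk in $B^4$, provided that the disk is not required to be locally flat. Akbulut \cite{Akbulut} showed that this can fail in other contractible $4$-manifolds, as Zeeman \cite{Zeeman} had conjectured. Levine \cite{Levine} then found a knot in the boundary of a contractible $4$-manifold that bounds no PL disk in any integer homology ball with that boundary. Hom, Stoffregen and Zhou \cite{HSZ} proved that the genus needed, minimized over all such balls, can be arbitrarily large.

Their examples are
\[
(Y_n,K_n)=\big(S^3_{-1}(T_{2n,2n+1})\,\#\,{-S^3_{-1}(T_{2n,2n+1})},\ \mu_{2n-1,-1}\,\#\,U\big).
\]
Here $U$ is an unknot in the second summand, and $\mu_{2n-1,-1}$ is the $(2n-1,-1)$-cable of a meridian of $T_{2n,2n+1}$. As in \cite{HSZ, Zhou}, the cable is formed in $S^3$ before the surgery, using the $0$-framing of the meridian. We reprove their theorem, which is the first assertion below, and strengthen it. All surfaces are compact, connected and oriented, and all $4$-manifolds are smooth, compact, connected and oriented.

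\begin{theorem}\label{thm:main}
Let $n\geq 1$, and let $\Sigma$ be a PL surface in an integer homology ball $X$ with $\partial(X,\Sigma)=(Y_n,K_n)$. Then $\Sigma$ has genus at least $n-1$. If $n\geq 2$, its genus is in fact greater than $(n-1)(2n-1)/2$.
\end{theorem}

Following \cite{HSZ}, we first pass to smooth surfaces. By a \emph{cobordism of genus $g$} from $(Y,K)$ to $(Y',K')$ we mean a pair $(W,S)$, where $W$ is an integer homology cobordism from $Y$ to $Y'$ and $S\subset W$ is a smoothly embedded genus $g$ surface from $K$ to $K'$. After an isotopy, the surface $\Sigma$ is smooth away from finitely many cone points \cite[Theorem A.1]{HLL}. Remove from $X$ a ball neighborhood of an arc in $\Sigma$ that contains all of these points. What remains is a cobordism, of the same genus as $\Sigma$, from a knot in $S^3$ to $(Y_n,K_n)$. The case $n=1$ of Theorem \ref{thm:main} is vacuous, and $(n-1)(2n-1)/2\geq n-1$ for $n\geq2$. It therefore suffices to prove the following.

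\begin{theorem}\label{thm:cob}
For $n\geq 2$, every cobordism from a knot in $S^3$ to $(Y_n,K_n)$ has genus greater than $(n-1)(2n-1)/2$.
\end{theorem}

The proof in \cite{HSZ} determines the knot Floer complex of $K_n$ up to local equivalence, using the filtered mapping cone of \cite{Zhou}, and then constrains Zemke's cobordism maps \cite{Zemke} on that complex. We work only with correction terms of $3$-manifolds. These give numbers $v_i(K,N)$ associated to $N$-surgery on a knot $K$ in a homology sphere, with two properties:
\begin{enumerate}
\item A cobordism of genus $g\geq 1$ from $K$ to $K'$ implies that
\[ v_{i+g}(K',N+2g)\leq v_i(K,N).\]
\item For a knot in $S^3$ and $0\leq i\leq N/2$, the number $v_i$ is independent of $N$ and non-increasing in $i$. This is the formula of Ni--Wu \cite{NiWu}.
\end{enumerate}
So a knot with a low genus cobordism to a knot in $S^3$ inherits a weak form of (2). The knot $K_n$ violates it. To see this we use two surgeries that are visible in the diagram: one is reducible because the knot is a cable, and the other can be blown down because the cable is unknotted in $S^3$.

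The idea of using the Ni--Wu formula to obstruct PL disks is due to Hom--Levine--Lidman \cite{HLL}. It was applied to PL spheres by Levine--Lidman \cite{LL}, and Belegradek--Liu \cite{BelLiu} use correction terms to study spines of positive genus. For knots in $S^3$, property (1) is known from work of Rasmussen \cite{Rasmussen} and Bodn\'ar--Celoria--Golla \cite{BCG}. We prove it by deleting a closed surface from a $4$-manifold, as in \cite{Rasmussen} and in the proofs of the Thom conjecture by Strle \cite{Strle} and Ozsv\'ath--Szab\'o \cite{OS}. Hedden--Raoux \cite{HR} obtain PL genus bounds from $\tau$-invariants, but theirs concern one particular homology ball and do not give Theorem \ref{thm:main}.

Section \ref{sec:obstruction} sets up the obstruction and proves Theorem \ref{thm:cob}. Section \ref{sec:prelim} recalls the facts needed for the two surgeries, which are examined in Section \ref{sec:comp}.

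\section{The cobordism obstruction}\label{sec:obstruction}

In this section we prove property (1), and deduce Theorem \ref{thm:cob} from it and from one estimate that is postponed to Section \ref{sec:comp}.

We begin with the results that we quote, taking Floer homology over $\Z/2$. The correction term $d(P,\tf)$ of a \spinc\ rational homology sphere is invariant under conjugation, additive under connected sum, and changes sign with the orientation \cite[Section 4]{OS}. It extends to an invariant $d_b(P,\tf)$ of torsion \spinc\ structures on $3$-manifolds with standard $\HFi$ \cite[Section 9]{OS}. This class of manifolds is closed under connected sum, and $d_b$ is again additive \cite[Sections 3 and 4]{LR}.

\begin{theorem}[{\cite[Theorem 9.15 and Lemma 9.17]{OS}}]\label{thm:OS}
\leavevmode
\begin{enumerate}
\item[(a)] Let $Z$ be a negative semi-definite $4$-manifold with $b_1(Z)=0$, whose boundary is connected and has standard $\HFi$. If $\s$ is a \spinc\ structure on $Z$ that is torsion on $\partial Z$, then
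\[
c_1(\s)^2+b_2^-(Z)\leq 4d_b(\partial Z,\s|_{\partial Z})+2b_1(\partial Z).
\]
\item[(b)] Let $Q$ be the boundary of the disk bundle of Euler number $-2g$ over a closed surface of genus $g\geq1$. Let $\uf$ be the restriction to $Q$ of the \spinc\ structure on the disk bundle with $c_1=0$. Then $Q$ has standard $\HFi$, and $d_b(Q,\uf)=\frac14-g$.
\end{enumerate}
\end{theorem}

Part (b) is the case $m=2g$ of the formula $\frac14-\frac{g^2}{m}-\frac m4$ for Euler number $-m\leq-2g$. Note that $b_1(Q)=2g$.

Let $K$ be a knot in an integer homology sphere $Y$, and let $N>0$. Write $X_N(K)$ for the $2$-handle cobordism from $Y$ to the surgery $Y_N(K)$. Its second homology is generated by a class $h$ with $h^2=N$. For $i\in\Z$, let $\tf_i$ be the restriction to $Y_N(K)$ of the \spinc\ structure on $X_N(K)$ with $\langle c_1,h\rangle=2i-N$. This identifies the \spinc\ structures on $Y_N(K)$ with $\Z/N$, and conjugation takes $\tf_i$ to $\tf_{-i}$. In particular, the sign of $h$ has no effect on correction terms.

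\begin{definition}
With $K\subset Y$ as above, set
\[
v_i(K,N)=\frac12\left(\frac{(2i-N)^2-N}{4N}-d\big(Y_N(K),\tf_i\big)\right).
\]
\end{definition}

\begin{theorem}[{\cite[Proposition 1.6]{NiWu}}]\label{thm:NW}
For each knot $J\subset S^3$ there are integers $V_0(J)\geq V_1(J)\geq\cdots\geq0$, all zero for the unknot, such that $v_i(J,N)=V_i(J)$ whenever $N>0$ and $0\leq i\leq N/2$.
\end{theorem}

We now prove property (1).

\begin{proposition}\label{prop:shift}
Let $K\subset Y$ and $K'\subset Y'$ be knots in integer homology spheres, and let $(W,S)$ be a cobordism of genus $g\geq1$ from $(Y,K)$ to $(Y',K')$. Then for all $N>0$ and $i\in\Z$,
\[
v_{i+g}(K',N+2g)\leq v_i(K,N).
\]
\end{proposition}

\begin{proof}
Put $N'=N+2g$ and $k=2i-N=2(i+g)-N'$. Write $P=Y_N(K)$ and $P'=Y'_{N'}(K')$. The claim is equivalent to
\begin{equation}\label{eq:goal}
\frac{k^2}{N'}-\frac{k^2}{N}\leq 4d(P',\tf_{i+g})-4d(P,\tf_i).
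\end{equation}

Consider
\[
Z=-X_N(K)\cup_Y W\cup_{Y'}X_{N'}(K'),\qquad \partial Z=-P\sqcup P'.
\]
We have $H_1(Z)=0$, and $H_2(Z)$ has an orthogonal basis $h,h'$ with $h^2=-N$ and $(h')^2=N'$. Capping $S$ with the cores of the two handles gives a closed surface $F$ of genus $g$. It meets each cocore once, so $[F]=h+h'$ for a suitable choice of signs, and $[F]^2=2g$. Let $\s$ be the \spinc\ structure on $Z$ with $\langle c_1(\s),h\rangle=-k$ and $\langle c_1(\s),h'\rangle=k$. Then $c_1(\s)^2$ is the left side of \eqref{eq:goal}, and $\langle c_1(\s),[F]\rangle=0$. Up to conjugation, $\s$ restricts to $\tf_i$ on $P$ and to $\tf_{i+g}$ on $P'$.

Delete a tubular neighborhood of $F$, together with neighborhoods of two arcs joining it to $P$ and to $P'$. The result $Z_0$ has boundary $-P\,\#\,P'\,\#\,Q$, with $Q$ as in Theorem \ref{thm:OS}(b), and $\s$ restricts to $\uf$ on $Q$. The group $H_1(Z_0)$ is generated by a meridian of $F$, which has finite order because $[F]^2\neq0$. Hence $b_1(Z_0)=0$.

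The image of $H_2(Z_0)$ in $H_2(Z)$ is $[F]^\perp$, which is negative definite of rank one since $[F]^2>0$. So $Z_0$ is negative semi-definite with $b_2^-(Z_0)=1$. The rational Poincar\'e dual of $c_1(\s)$ is orthogonal to $[F]$, so restricting to $Z_0$ does not change $c_1(\s)^2$. Theorem \ref{thm:OS} now gives
\[
\frac{k^2}{N'}-\frac{k^2}{N}+1\leq 4\Big(d(P',\tf_{i+g})-d(P,\tf_i)+\frac14-g\Big)+4g,
\]
which is \eqref{eq:goal}.
\end{proof}

Applying this once in each direction yields the obstruction.

\begin{proposition}\label{prop:obstruction}
Suppose that there is a cobordism of genus $g\geq1$ from a knot $J\subset S^3$ to $(Y,K)$. Then for every even $N\geq4g$ and every $N'>0$,
\[
v_{N/2}(K,N)\leq v_0(K,N').
\]
\end{proposition}

\begin{proof}
Since $N/2-g\geq g$, we have
\begin{align*}
v_{N/2}(K,N)&\leq v_{N/2-g}(J,N-2g)=V_{N/2-g}(J)\\
&\leq V_g(J)=v_g(J,N'+2g)\leq v_0(K,N').
\end{align*}
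The first and last steps are Proposition \ref{prop:shift}, for the given cobordism and for its reverse. The other three are Theorem \ref{thm:NW}.
\end{proof}

The following estimate is proved in Section \ref{sec:comp}.

\begin{proposition}\label{prop:estimate}
Let $n\geq2$ and $p=2n-1$, and put $N=p(p-1)$ and $N'=p^2+1$. Then $v_{N/2}(K_n,N)>v_0(K_n,N')$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:cob}]
With $N=p(p-1)$ as above, we have $N/4=(n-1)(2n-1)/2$. Suppose that there is a cobordism of genus $g\leq N/4$ from a knot in $S^3$ to $(Y_n,K_n)$. Since $N\geq6$, we may assume that $g\geq 1$, by adding a trivial handle to the surface if $g=0$. Then Propositions \ref{prop:obstruction} and \ref{prop:estimate} contradict each other.
\end{proof}

\section{Preliminaries on cables and torus knots}\label{sec:prelim}

We need two standard facts. The first describes the reducible surgery on a cable \cite[Section 7]{Gordon}.

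\begin{theorem}\label{thm:cable}
Let $c$ be a framed knot in an oriented $3$-manifold, and let $p\geq2$ be coprime to $q$. Surgery on the $(p,q)$-cable of $c$, along the slope $pq$ given by the cabling torus, produces the connected sum of $S^3_{p/q}(U)$ with the $q/p$-surgery on $c$.
\end{theorem}

The second is the semigroup formula for torus knots \cite{BorLiv}; see also \cite{BCG}.

\begin{theorem}\label{thm:semigroup}
Let $a,b\geq2$ be coprime, and let $\Gamma\subset\Z_{\geq0}$ be the set of non-negative integer combinations of $a$ and $b$. For $i\geq0$,
\[
V_i(T_{a,b})=\#\big\{x\in\Gamma : x<\tfrac12(a-1)(b-1)-i\big\}.
\]
\end{theorem}

Only one consequence of this formula is used.

\begin{lemma}\label{lem:count}
For $n\geq2$, we have $V_{n-1}(T_{2n,2n+1})>n(n-1)/2$.
\end{lemma}

\begin{proof}
We count elements of $\Gamma$ below $n(2n-1)-(n-1)=2n(n-1)+1$. The numbers $2nr+s$ with $0\leq s\leq r\leq n-2$ are $n(n-1)/2$ distinct such elements, and $2n(n-1)$ is one more.
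\end{proof}

\section{Two surgeries on the cabled meridian of $T_{2n,2n+1}$}\label{sec:comp}

In this section we prove Proposition \ref{prop:estimate}. Fix $n\geq2$, and write
\[
p=2n-1,\qquad T=T_{2n,2n+1},\qquad M=S^3_{-1}(T),\qquad \kappa=\mu_{p,-1}.
\]
In $S^3$, the curve $\kappa$ is the torus knot $T_{p,-1}$, so it is unknotted. We orient it to have linking number $p$ with $T$. The numbers $v_i(\kappa,\cdot)$ always refer to $\kappa$ as a knot in $M$.

Let $E_f$ be obtained from $B^4$ by attaching $2$-handles along $T$ and $\kappa$, with framings $-1$ and $f$ measured in $S^3$. The corresponding basis $t,e$ of $H_2(E_f)$ satisfies
\[
t^2=-1,\qquad t\cdot e=p,\qquad e^2=f.
\]
The second handle is a cobordism from $M$ to $\partial E_f$. Its second homology is $t^\perp$, which is generated by $h=e+pt$, and $h^2=p^2+f$. So for $f>-p^2$ this cobordism is $X_{p^2+f}(\kappa)$, and $\partial E_f=M_{p^2+f}(\kappa)$. The slopes $N=p(p-1)$ and $N'=p^2+1$ correspond to $f=-p$ and $f=1$.

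\begin{lemma}\label{lem:reducible}
We have $v_{N/2}(\kappa,N)\geq V_{n-1}(T)$.
\end{lemma}

\begin{proof}
The framing $f=-p$ is the cabling slope. By Theorem \ref{thm:cable}, we may replace the surgery on $\kappa$ by a summand $S^3_{-p}(U)$ and a $-1/p$-surgery on the meridian of $T$. A slam dunk removes this meridian and changes the coefficient of $T$ from $-1$ to $-1+p$. Thus
\[
M_N(\kappa)\cong -S^3_{p}(U)\,\#\,S^3_{p-1}(T).
\]
The \spinc\ structure $\tf_{N/2}$ is self-conjugate, and hence so are its restrictions to both summands. Since $p$ is odd, the first summand has only one self-conjugate structure. By Theorem \ref{thm:NW}, its correction term is $-(p-1)/4$. The second summand has two, namely $\tf_0$ and $\tf_{n-1}$, with correction terms
\[
\frac{p-2}{4}-2V_0(T)\qquad\text{and}\qquad-\frac14-2V_{n-1}(T).
\]
Both are at most $(p-2)/4-2V_{n-1}(T)$. Adding, we get
\[
d\big(M_N(\kappa),\tf_{N/2}\big)\leq-\frac14-2V_{n-1}(T),
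\]
which is the claim.
\end{proof}

\begin{lemma}\label{lem:blowdown}
We have $v_0(\kappa,N')\leq n(n-1)/2$.
\end{lemma}

\begin{proof}
Take $f=1$. Since $p$ is odd, the class $e$ is characteristic in $E_1$. Let $\s$ be the \spinc\ structure with $\langle c_1(\s),x\rangle=-e\cdot x$ for all $x\in H_2(E_1)$. Then $\langle c_1(\s),h\rangle=-(1+p^2)=-N'$, so $\s$ restricts to $\tf_0$ on $M_{N'}(\kappa)$.

Because $\kappa$ is unknotted in $S^3$, the class $e$ is represented by an embedded sphere of square $1$. Blowing it down gives a $4$-manifold with the same boundary, with $b_1=0$, and with intersection form $e^\perp$. This form is negative definite of rank one, as it is generated by $t-pe$, of square $-(p^2+1)$. The \spinc\ structure induced by $\s$ has $c_1=0$. Theorem \ref{thm:OS}(a) therefore gives $d(M_{N'}(\kappa),\tf_0)\geq\frac14$, and so
\[
v_0(\kappa,N')\leq\frac12\left(\frac{p^2}{4}-\frac14\right)=\frac{n(n-1)}2.\qedhere
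\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:estimate}]
Lemmas \ref{lem:reducible}, \ref{lem:count} and \ref{lem:blowdown} give
\[
v_{N/2}(\kappa,N)\geq V_{n-1}(T)>\frac{n(n-1)}2\geq v_0(\kappa,N').
\]
For every $m>0$, the $m$-surgery on $K_n$ is $M_m(\kappa)\,\#\,{-M}$, with the same labeling of \spinc\ structures. Replacing $\kappa$ by $K_n$ thus adds the constant $d(M)/2$ to both ends of this inequality.
\end{proof}

\end{document}
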